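\documentclass[10pt]{article}
\usepackage[small]{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal H_{d,g}}
\newcommand{\Hb}{\overline{\mathcal H}_{d,g}}
\newcommand{\Mg}{\overline{\mathcal M}_g}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfCE}{\mathsf{CE}}
\newcommand{\wi}{w_{\rm irr}}
\newcommand{\wT}{w_{\mathsf T}}
\newcommand{\wD}{w_{\mathsf D}}
\newcommand{\wB}{w_{\mathsf B}}
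\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bog}{Bog}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}

\title{Divisors and Slopes on Hurwitz Spaces without Partial Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Patel's three theorems on divisors in Hurwitz space: the independence of the boundary, the rigidity and extremality of the Maroni and Casnati--Ekedahl divisors for $d\le5$, and the sharp slope bounds for sweeping families. The slope bounds follow from one inequality about vector bundles on a weighted projective line, which treats all boundary divisors and all three degrees together.
\end{abstract}

\subsection*{Introduction.}
A branched cover of $\P^1$ carries two basic vector bundles, the Tschirnhausen bundle $E$ and the bundle of quadrics $F$. The covers for which they split unevenly form the \emph{Maroni locus} $\sfM$ and the \emph{Casnati--Ekedahl locus} $\sfCE$. Patel \cite{P} showed that in degrees $d\le5$ these loci govern the slopes of sweeping families in Hurwitz space.

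The main difficulty lies in the boundary, which has many components. In \cite{P} it is overcome by constructing test families inside the boundary, called partial pencils, and running inductions over dual graphs. This is done once to prove that the boundary is independent, and again in each degree to bound the slope. Our purpose is to obtain the same theorems without these families.

\subsection*{Outline and main results.}
Section \ref{s:bundles} describes $E$ and $F$ in terms of monodromy. In Section \ref{s:boundary} we use lantern relations to prove:

\begin{maintheorem}[Independence of the boundary]\label{T1}
If $g\ge3$ or $d=2$, the boundary divisors are linearly independent in $\Pic\Hb\otimes\Q$.
\end{maintheorem}

The statement in \cite{P} mentions no hypothesis on $g$, but this one is necessary: see Remark \ref{r:lowgenus}.

Put $b=2g+2d-2$. The rank of $E$ divides its degree when $(d-1)\mid g$, and for $d\ge4$ the rank of $F$ divides its degree when $d\mid b$. These are the settings of the Maroni and Casnati--Ekedahl divisors. Section \ref{s:rigid} proves:

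\begin{maintheorem}[Rigidity and extremality]\label{T2}
Let $3\le d\le5$ and $g\ge1$. Suppose that $(d-1)\mid g$, or that $d\ge4$ and $d\mid b$. Then every prime divisor of $\Hb$ contained in $\sfM\cup\sfCE$ is rigid and spans an extremal ray of the effective cone.
\end{maintheorem}

For $g\ge 3$ the divisors $\sfM$ and $\sfCE$ are irreducible, except that $\sfCE\subset\overline{\mathcal H}_{4,3}$ has two components \cite[Theorem 2.10, Proposition 4.7, Example 4.8, Proposition 5.2]{DP2}. This accounts for the exception in the formulation of \cite{P}.

Section \ref{s:slope} contains the principal result.

\begin{maintheorem}[Slope bounds]\label{T3}
Suppose that $d=3$ and $g\ge4$ is even, or $d=4$ and $g\equiv3\pmod 6$, or $d=5$ and $g\equiv16\pmod{20}$. Then the largest slope of a sweeping family in $\Hb$ exists and equals
\[
s:=5+\frac6d+\frac{(d-1)(d+6)}{dg},
\]
that is, $7+\frac6g$, $\ \frac{13}2+\frac{15}{2g}$ and $\frac{31}5+\frac{44}{5g}$ respectively. The same holds for the $d$-gonal locus in $\Mg$.
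\end{maintheorem}

Our proofs of Theorems \ref{T2} and \ref{T3} do not use Theorem \ref{T1}.

The trigonal bound is due to Stankova \cite{S}. It has other proofs in \cite{BS,FJ,DP1}, and Beorchia and Zucconi \cite{BZ} bound the slopes of a wider class of tetragonal families. We take from \cite{P} the idea of combining the Bogomolov expressions of $E$ and $F$, as well as the pencils which attain the bound. The work closest in method is that of van der Geer and Kouvidakis \cite{GK2}. They construct effective classes containing $\sfM$ without test curves, by twisting with line bundles supported on the boundary and optimizing the twist. Here we contract one component of the target instead. The resulting correction is read off from a splitting type, and it is additive over the connected components of the cover of the contracted curve. So only two cases remain: a component is rational, or it is not.

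\subsection*{Notation and conventions.}
We work over $\C$; the results extend to algebraically closed fields of characteristic $0$ by the Lefschetz principle. The irreducible stack $\H$ parametrizes simply branched covers, with unparametrized target and unordered branch points. Its compactification $\Hb$ by twisted covers \cite{ACV} is smooth and proper, and is the normalization of the space of admissible covers. Chern classes have rational coefficients, and $\lambda,\delta$ are pulled back from $\Mg$. A complete curve $B\to\Hb$ is \emph{sweeping} if its deformations cover a dense subset. Its \emph{slope} is $\delta\cdot B/\lambda\cdot B$.

\section{The bundles of a branched cover.}\label{s:bundles}

\subsection{}
Let $\alpha\colon C\to Y$ be a finite flat Gorenstein cover of degree $n$. Put
\[
N=\alpha_*\omega_\alpha,\qquad G=\alpha_*\omega_\alpha^{2},\qquad K=\ker(\Sym^2N\to G).
\]
The trace splits $N$ as $\cO\oplus E$. For $n\ge3$ the map $\Sym^2E\to G$ is onto \cite{CE}, and its kernel $F$ has rank $n(n-3)/2$.

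A bundle on $\P^1$ is \emph{balanced} if the degrees of its summands differ by at most one, and \emph{perfectly balanced} if they are equal. Balanced bundles have no nontrivial small deformations. We let $\sfM$ and $\sfCE$ be the closures in $\Hb$ of the loci in $\H$ where $E$ and $F$, respectively, are not balanced.

\subsection{Bundles from representations.}
Suppose $Y$ is a smooth variety or Deligne--Mumford stack, and $\alpha$ is simply branched along a smooth divisor $\Sigma$. We allow $C$ to be disconnected. A representation $\rho$ of $S_n$ gives a flat bundle on $Y\setminus\Sigma$. Extend it to a bundle $V_\rho$ on $Y$ as follows. Near $\Sigma=\{z=0\}$, take as a frame the flat sections fixed by the local monodromy, together with $z^{-1/2}$ times those on which it acts by $-1$. Let $r=\dim\rho$, and let $p$ be the multiplicity of $-1$ as an eigenvalue of a transposition. The following description is known; see \cite{CVZ} for the identification of all the syzygy bundles over $\P^1$.

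\begin{lem}\label{l:rep}
\begin{enumerate}
\item The bundles $N$ and $K$ are the $V_\rho$ for the permutation representations on letters and on unordered pairs of distinct letters. The map $\Sym^2N\to G$ is onto.
\item If $n\ge3$, then $E$ and $F$ are of the form $V_\rho$, with $p=1$ and $p=n-3$ respectively, and $K\cong N\oplus F$. If $n=2$, then $K\cong\cO$.
\item $c_1(V_\rho)=p\Sigma/2$ and $\ch_2(V_\rho)=p\Sigma^2/8$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from $\Sigma$, the idempotents $e_i$ of the sheets form a flat frame of $N$, and the products $e_ie_k$ with $i<k$ form a frame of $K$. Near $\Sigma$, where sheets $1$ and $2$ meet, $N$ has the frame $e_+=e_1+e_2$, $e_-=z^{-1/2}(e_1-e_2)$, $e_3,\dots,e_n$. The products $e_-^2,e_+e_-,e_3^2,\dots,e_n^2$ map to a frame of $G$. The kernel has the frame $e_+^2-ze_-^2=4e_1e_2$, $e_\pm e_k$, $e_ie_k$, with $i,k\ge3$ distinct. This proves (1).

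Contraction with the trace sends $e_ie_k$ to $e_i+e_k$, and its kernel on $K$ is $F$. For $n\ge3$ it is a surjection of representations, so it splits. This gives (2).

For (3), pass to the stack of square roots $R$ of $\Sigma$. There $V_\rho$ contains a flat bundle with finite monodromy. The quotient is a rank $p$ flat bundle on $R$ with finite monodromy, twisted by $\cO(R)$. Such flat bundles have no rational Chern classes, so $\ch V_\rho=r+p(e^{R}-1)$ with $R=\Sigma/2$.
\end{proof}

\section{The boundary.}\label{s:boundary}

A relation among the boundary divisors produces an invertible function $u$ on $\H$. To prove Theorem \ref{T1} we show that $u$ is constant.

\subsection{Weights.}
Fix a cover $\alpha$. Its stabilizer in the mapping class group of the sphere with $b$ marked points is the fundamental group of $\H$, modulo the automorphisms of a general cover. The winding number of $u$ gives a homomorphism $\phi$ from this stabilizer to $\Q$. For a disc $U$ containing some of the branch points, let $\tau_U$ be the Dehn twist about $\partial U$. Define the \emph{weight}
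\[
w(U)=\phi(\tau_U^k)/k,
\]
where $k>0$ is such that $\tau_U^k$ fixes $\alpha$. It depends only on the topological type of $(\alpha,U)$.

\begin{lem}\label{l:two}
If $d=2$, or if all discs with two branch points have weight zero, then $u$ is constant.
\end{lem}

\begin{proof}
The simply branched covers of a fixed $\P^1$ form a finite \'etale cover of the complement of the discriminant in $\P^b$. Let $X$ be the normalization of $\P^b$ in this cover. A small loop around a divisor of $X$ over the discriminant is a power of a half twist of two branch points. So if these weights vanish, $u$ has no zeros or poles on the normal projective variety $X$. If $d=2$, then $X=\P^b$ and the discriminant is irreducible, so again $u$ is constant.
\end{proof}

From now on $d\ge3$ and $g\ge3$. We use Kluitmann's theorem \cite{K}: two tuples of transpositions which generate $S_n$, and have the same length and product, lie in one braid orbit. Apply it to the branch points outside a two-point disc with monodromy $(t_1,t_2)$. It shows that the weight of the disc depends only on the following type.
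\begin{itemize}
\item $t_1\ne t_2$ are disjoint, or overlap. Call the weights $\wD$ and $\wT$.
\item $t_1=t_2$, and the cover remains connected when both are removed. Call the weight $\wi$.
\item $t_1=t_2$, and their removal leaves two covers. The type then includes their degrees and genera $(d_1,g_1)$, $(d_2,g_2)$. Call the weight $\wB$ if some $d_i=1$.
\end{itemize}
In the first case the remaining transpositions do generate $S_d$, since a group generated by transpositions which contains $t_1t_2$ contains $t_1$ and $t_2$. In the last case one applies the theorem to each of the two covers.

\subsection{Covers from graphs.}
Let $\Gamma$ be a connected multigraph without loops, with vertices $1,\dots,d$ and $b/2$ edges. Choose disjoint discs $U_e$, one for each edge. In $U_e$ place two branch points, both with monodromy the transposition $e$. The resulting cover is trivial outside the discs. Write $w_e=w(U_e)$, so that $w_e=\wi$ unless $e$ is a bridge.

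Fix $e$, and join $U_e$ to the other discs by disjoint bands to obtain discs $U_{ee'}$. The iterated lantern relation, also called the daisy relation \cite{EMV}, says that
\[
\prod_{e'\ne e}\tau_{U_{ee'}}=\tau_{U_e}^{\,b/2-3}\prod_{e'\ne e}\tau_{U_{e'}} .
\]
All these twists fix the cover. With $\mu(e,e')=w(U_{ee'})-w_e-w_{e'}$, we obtain
\begin{equation}\label{e:lantern}
\sum_{e'\ne e}\mu(e,e')=-2w_e .
\end{equation}

\begin{lem}\label{l:four}
We have $\mu(e,e')=4\wi$ if $e,e'$ are parallel, and $\mu(e,e')=4\wD$ if they are disjoint. If $e=\{i,j\}$ and $e'=\{j,k\}$ with $i\ne k$, then
\[
\mu(e,e')=\tfrac92\wT+\tfrac12(w''-w_e-w_{e'}),
\]
where $w''$ is the weight of $e$ in the graph obtained by replacing $e'$ with $\{i,k\}$.
\end{lem}

\begin{proof}
Let $B_4$ be the braid group of $U_{ee'}$. Restrict $\phi$ to the stabilizer of $(e,e,e',e')$, and transfer it to a homomorphism $B_4\to\Q$. The value of the transfer on a Dehn twist is the sum of the corresponding weights over the braid orbit. In $B_4^{\rm ab}=\mathbf Z$, the boundary twist is six times the twist about the first two points. Hence $w(U_{ee'})$ is six times the average, over the orbit, of the weight of the disc around the first two points.

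For parallel edges the orbit is a single tuple, of weight $\wi$. For disjoint edges it consists of six rearrangements, of weights $w_e$, $w_{e'}$ and four times $\wD$. In the last case it consists of the $24$ tuples of transpositions which generate $S_3$ and have trivial product. Of these, $18$ have weight $\wT$. The other six have the form $(t,t,t',t')$, and the three choices of $t'$ give each of $w_e,w_{e'},w''$ twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $\Gamma$ be a $d$-gon whose sides are multiple edges, with $g-1$ extra edges in all. Let $e$ lie in a side of multiplicity $m$, between sides of multiplicities $m'$ and $m''$. Let $v$ be the number of bivalent endpoints of $e$. No edge is a bridge. In Lemma \ref{l:four}, $w''=\wB$ if the shared vertex is bivalent, and $w''=\wi$ otherwise. Thus \eqref{e:lantern} reads
\[
c_0+(m-1)c_1+(m'+m'')c_2+vc_3=0,
\]
where
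\begin{align*}
c_0&=(2b-4)\wD+2\wi, & c_1&=4(\wi-\wD),\\
c_2&=\tfrac92\wT-\tfrac12\wi-4\wD, & c_3&=\tfrac12(\wB-\wi).
\end{align*}
If $d\ge4$, take $(m',m,m'')=(1,1,1)$, $(2,1,1)$, $(3,1,1)$, $(1,2,1)$, putting the remaining extra edges on a fourth side. This gives
\[
c_0+2c_2+2c_3=c_0+3c_2+c_3=c_0+4c_2+c_3=c_0+c_1+2c_2=0 .
\]
If $d=3$, there are no disjoint edges, so we may define $\wD=\wi$, making $c_1=0$. The triples $(g,1,1)$, $(g-1,1,2)$, $(1,g,1)$ give
\[
c_0+(g+1)c_2+c_3=c_0+(g+1)c_2=c_0+2c_2=0 .
\]
In both cases all the $c_i$ vanish. Therefore $\wi=\wD=\wT=\wB=0$.

It remains to treat the separating types with $d_1,d_2\ge2$. Let $\Gamma_i$ consist of two poles joined by $g_i+1$ paths, with $d_i$ vertices in all. Join a pole of $\Gamma_1$ to a pole of $\Gamma_2$ by an edge $e$. Exactly $g+2$ other edges $e'$ meet $e$, and each has $w''=0$. Also $w_{e'}=0$, unless $e'$ lies in a graph $\Gamma_i$ with $g_i=0$. If both $g_i$ are positive, \eqref{e:lantern} gives $(g-2)w_e=0$. If $g_i=0$, it gives $(g-2)w_e=-w_{e'}$, where $e'$ cuts off a rational cover of degree $d_i-1$, and then $w_e=0$ by induction on $d_i$. Lemma \ref{l:two} completes the proof.
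\end{proof}

\section{Low degree covers and Theorem \ref{T2}.}\label{s:rigid}

Throughout this section $d$ and $g$ are as in Theorem \ref{T2}.

\subsection{The parameter space.}
We recall the structure theorem of Miranda, Casnati--Ekedahl and Casnati \cite{Mi,CE,C}; see \cite[\S3]{LVW} for arbitrary bases. Let $E,F$ be bundles of ranks $d-1$ and $d(d-3)/2$, with $\det F\cong(\det E)^{d-3}$. For $d=3,4,5$ respectively, put
\[
W=\Sym^3E\otimes\det E^\vee,\qquad F^\vee\otimes\Sym^2E,\qquad {\textstyle\bigwedge^2}F\otimes E\otimes\det E^\vee .
\]
A section of $W$ defines a subscheme of $\P E$, cut out fibrewise by a cubic, by two quadrics, or by the $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms. If all fibres are finite, this subscheme is a Gorenstein cover of degree $d$ with bundles $E$ and $F$. Every Gorenstein cover of degree $d$ arises in this way, from data unique up to isomorphism.

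Take $E$ and $F$ to be the balanced bundles on $\P^1$ of degrees $e:=b/2$ and $(d-3)e$, and let $\A=H^0(\P^1,W)$.

The bundle $W$ is globally generated. Indeed, for $d=3$ its summands have degree $e/2$. For $d=4$ the smallest degree is $2\lfloor e/3\rfloor-\lceil e/2\rceil\ge e/6-4/3$, because $2$ or $3$ divides $e$. For $d=5$ it is at least $(4e-6)/5+e/4-e$ if $4\mid e$, and at least $4e/5+(e-3)/4-e$ if $5\mid e$. As $e\ge d$, each of these bounds exceeds $-1$.

For $\eta$ in a fibre $W_0$ of $W$, let $Z_\eta\subset\P^{d-2}$ be the associated scheme.

\begin{lem}\label{l:fibre}
Outside a subset of $W_0$ of codimension at least three, $Z_\eta$ is finite and curvilinear. The $\eta$ for which $Z_\eta$ is not finite and reduced form an irreducible hypersurface.
\end{lem}

\begin{proof}
Let $I=\{(\eta,v):v\in Z_\eta\}$. Near $v$, the scheme $Z_\eta$ is cut out by $d-2$ equations whose values and first derivatives at $v$ can be prescribed freely. (For $d=5$ we pull back local equations of the cone over the Grassmannian. The locus where the matrix vanishes at $v$ has codimension $7$ in $I$ and may be ignored.) So $I$ is irreducible of dimension $\dim W_0$. By the geometry of square matrices, the locus $I_1$ where $T_vZ_\eta\ne0$ is an irreducible divisor, and the locus where $\dim T_vZ_\eta\ge2$ has codimension at least four.

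The pairs for which $v$ is not isolated in $Z_\eta$ form a closed subset of $I_1$. It is a proper subset, since the algebra $\C[y]/(y^2)\times\C^{d-2}$ occurs. It therefore has codimension at least two in $I$. Its fibres over $W_0$ have positive dimension, so its image has codimension at least three. The hypersurface in the statement is the image of $I_1$.
\end{proof}

\begin{prop}\label{p:param}
A general point of $\A$ defines a point of $\H$, and the map $\A\dashrightarrow\H$ is dominant. Outside codimension two, each point of $\A$ defines a Gorenstein cover whose branch divisor is supported on $b$ or $b-1$ points.
\end{prop}

\begin{proof}
By global generation and Lemma \ref{l:fibre}, outside codimension two a point of $\A$ defines a cover with curvilinear fibres. This cover is connected, since the summands of $E$ are positive, and a general one is generically \'etale.

Let $Z$ be $\A$ or a prime divisor in $\A$, and let $\eta\in Z$ be general. Then the cover of $\eta$ is also generically \'etale. Otherwise, for every $z\in\P^1$, the divisor $Z$ would equal the irreducible divisor of sections branched over $z$. It would then contain a general point of $\A$, since $b>0$.

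We deform this cover locally, as in \cite{D}. Over a small disc around each branch point it has an equation $f(y,z)=0$, with $f$ monic of degree $d$ in $y$. Add to the coefficients of $f$ arbitrary small polynomials in $z$ of degree at most three, and glue to the unchanged cover outside the discs. We get a family of covers over a ball $\Lambda$. The bundles $E$ and $F$ do not deform, so after shrinking $\Lambda$ the family is induced by a map $(\Lambda,0)\to(\A,\eta)$.

Among monic polynomials, those with $d-k$ distinct roots have codimension $k$, and the discriminant has multiplicity $k$ along this locus. Hence a branch point of multiplicity at least $2$, or at least $3$, at a given place imposes at least $2$, or $3$, conditions on $\Lambda$. Two multiple branch points at given places impose at least $4$. Letting the places vary, we see that a general member of $\Lambda$ has $b$ branch points, and that the members with at most $b-2$ have codimension at least two. The preimage of $Z$ in $\Lambda$ has codimension at most one. So a general point of $Z$ has at least $b-1$ branch points, and a general point of $\A$ has $b$.

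Finally, all covers near a balanced one are balanced, and so come from $\A$. This proves dominance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $f$ be a rational function on $\Hb$ with poles only along $\sfM\cup\sfCE$. We claim that $f$ is constant.

Its pullback to $\A$ is regular at simply branched covers. Consider a cover in $\A$ with exactly $b-1$ branch points. Near the double branch point, apart from trivial sheets, it is $y^2=z^2$, or $y^3=z$, or two copies of $y^2=z$. A versal deformation is obtained by moving the $b-1$ branch points and replacing these models with
\[
y^2=z^2+u,\qquad y^3+uy=z,\qquad y^2=z\pm u .
\]
All nearby members have balanced bundles, so $f$ is holomorphic on this deformation space away from $u=0$. The divisor $u=0$ dominates a boundary divisor of $\Hb$, along which $f$ has no pole. So $f$ is holomorphic on the whole deformation space.

By Proposition \ref{p:param}, the pullback of $f$ to $\A$ is regular outside codimension two, and hence is a polynomial. It is invariant under scaling, so it is constant. This proves the claim.

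Let $D\subset\sfM\cup\sfCE$ be a prime divisor. The claim says that $h^0(\cO(kD))=1$ for all $k\ge1$. If $[D]=[D_1]+[D_2]$ with $D_1,D_2$ effective $\Q$-divisors, then $D=D_1+D_2$ as divisors. Thus $[D]$ is extremal. Since $\Hb$ is smooth, proper and unirational, $H^1(\cO)=0$. So numerical and $\Q$-linear equivalence agree, and $H^0(\cO_D(D))=0$. The latter shows that $D$ has no deformations.
\end{proof}

\section{The slope problem.}\label{s:slope}

Let $d,g,s$ be as in Theorem \ref{T3}. By Proposition \ref{p:param}, a general cover has
\[
E=\cO(k)^{d-1},\quad k=1+\frac g{d-1},\qquad\qquad F=\cO(b/d)^{d(d-3)/2}.
\]

\subsection{Families attaining the bound.}

\begin{prop}\label{p:pencil}
General pencils in $\P(\A)$ give sweeping families of slope $s$.
\end{prop}

\begin{proof}
By Proposition \ref{p:param}, these pencils sweep out $\H$, and all their members are covers with at worst nodal source. The dualizing sheaf of each member is a quotient of $\alpha^*E(-2)$, so it is globally generated. The members are therefore semistable. After a finite base change each pencil gives a complete curve in $\Hb$.

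On the total target $\P^1\times\P^1$, the bundles of the family are
\[
\cO(k,a)^{d-1}\quad\text{and}\quad\cO\bigl(b/d,\,2a(d-1)/d\bigr)^{d(d-3)/2},
\]
with $a=1,2,5$ for $d=3,4,5$. Indeed, these twists respect the condition on determinants and make $W$ linear in the parameter of the pencil. Twist $E$ by $\cO(-2,0)$, twist $0\to F\to\Sym^2E\to G\to0$ by $\cO(-4,0)$, and push forward to the pencil. Writing $\lambda_2=13\lambda-\delta$ for the degree of the bundle of quadratic differentials, we get
\[
\lambda=ag,\qquad \lambda_2=a\bigl[d(d-1)(2k-3)-(d-1)(d-3)(b/d-3)\bigr].
\]
This gives $\delta/\lambda=13-\lambda_2/\lambda=s$.
\end{proof}

\subsection{The key result.}
Let $\mathcal H$ be the finite cover of $\Hb$ on which the branch points are ordered. It is again the smooth stack of twisted covers of \cite{ACV}.

\begin{thm}\label{t:key}
On $\mathcal H$, the class $s\lambda-\delta$ is represented by an effective $\Q$-divisor supported on $\sfM$, $\sfCE$ and the boundary.
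\end{thm}

For $(d,g)=(4,3)$ we have $s=9$, and this is classical. Multiplication $\Sym^2H^0(\omega)\to H^0(\omega^2)$ is a map of rank $6$ bundles, whose determinant has class $\lambda_2-4\lambda=9\lambda-\delta$. For a cover with balanced bundles its kernel is $H^0(F(-4))=0$.

We exclude this case from now on. Then
\begin{equation}\label{e:range}
6<s\le12-d .
\end{equation}

\subsection{Divisor classes.}
Let $\pi\colon\mathcal P\to\mathcal H$ be the universal twisted target, with stack structure only at the nodes. The universal cover of $\mathcal P$ is finite and flat, \'etale over the nodes, and simply branched along a union $\Sigma$ of $b$ disjoint sections. So Lemma \ref{l:rep} applies to it.

Over a general point of a boundary divisor the target has two components. Call the one with $j\le b/2$ branch points the \emph{tail} $T$. If $j=b/2$, choose the one not containing the first branch point. Let $m_1,\dots,m_\ell$ be the ramification indices of the admissible cover over the node, and put
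\[
m=\operatorname{lcm}(m_i),\qquad h=\sum_i\frac1{m_i}.
\]
The node of the coarse target is smoothed by a parameter $t=u^m$, where $u$ is a local equation of the boundary divisor. We write $\Delta$ for $m$ times this divisor. Sums $\sum(\cdots)\Delta$ run over all boundary divisors. The standard relations on $\overline{\mathcal M}_{0,b}$ give
\[
\psi:=-\pi_*\Sigma^2=\sum\frac{j(b-j)}{b-1}\,\Delta,\qquad \pi_*\omega_\pi^2=-\sum\Delta .
\]

The coarse source is a family of nodal curves with dualizing sheaf $\alpha^*\omega_\pi(R)$, where $R$ is the ramification divisor. The products $R^2$ and $R\cdot\alpha^*\omega_\pi$ push forward to $-\psi/2$ and $\psi$. Its nodes have equations $xy=t^{1/m_i}$, and so contribute $\sum h\Delta$. Mumford's formula therefore gives the known expression \cite{KKZ,GK1}
\begin{equation}\label{e:lambda}
\lambda=\frac\psi8-\sum\frac{d-h}{12}\,\Delta .
\end{equation}

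\begin{rmk}\label{r:lowgenus}
Formula \eqref{e:lambda} holds for all $d$ and $g$. For $d\ge3$, consider a boundary divisor of type $\mathsf B$, where two branch points collide and a sheet of degree one splits off. Its coefficient in \eqref{e:lambda} is $(b-2)/4(b-1)\ne0$, and the stable model of its general member is smooth. For $g=0,1,2$ we also have $\lambda=0$, $12\lambda=\delta_0$ and $10\lambda=\delta_0+2\delta_1$ respectively. Comparing the two expressions gives a nontrivial relation, so Theorem \ref{T1} fails for $d\ge3$ and $g\le2$.
\end{rmk}

For a bundle $V$ of rank $r$ on $\mathcal P$, define the Bogomolov expression
\[
\Bog(V)=\pi_*\Bigl(\frac{c_1(V)^2}{2r}-\ch_2(V)\Bigr).
\]
We set $\Bog(F)=0$ when $d=3$. By Lemma \ref{l:rep}, $\Bog(V_\rho)=(p-p^2/r)\,\psi/8$.

Define numbers $L_n$, for $n\ge2$, by
\begin{equation}\label{e:L}
8L_n=\frac6n-\frac{11-s}{n-1},\qquad\text{equivalently}\qquad
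\frac{12-n-s}{n-1}+\frac{2(n-3)}n=1-8L_n .
\end{equation}
The value of $s$ gives $L_d=\frac{d+6}{8dg}=\frac{s-4}{4b}$. Put $x=12-d-s\ge0$. The coefficient of $\psi/8$ in $s\lambda-x\Bog(E)-\Bog(F)$ is $s-(9-s)+(1-8L_d)=8L_d(b-1)$. Thus
\begin{equation}\label{e:global}
s\lambda=x\Bog(E)+\Bog(F)+\sum\Bigl[L_d\,j(b-j)-\frac s{12}(d-h)\Bigr]\Delta .
\end{equation}

\subsection{Contracting the tails.}
The tail $T$ is the weighted projective line $\P(m,1)$, with its stack point at the node. A vector bundle $V$ on $T$ corresponds to a graded reflexive module over a polynomial ring in two variables, and such a module is free. So $V=\bigoplus\cO(\sigma_i)$, with degrees $\sigma_i\in\frac1m\mathbf Z$. We call the $\sigma_i$ the \emph{exponents} of $V$, and put
\[
q(V)=\sum_i\sigma_i^2 .
\]
The bundle $V_\rho|_T$ has degree $pj/2$. Its exponents are nonnegative, since its dual pulls back to a subsheaf of a trivial bundle on the Galois closure.

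\begin{lem}\label{l:contract}
For $V=E$, and for $V=F$ when $d\ge4$, the class
\[
\Bog(V)-\frac12\sum\Bigl(q(V|_T)-\frac{(\deg V|_T)^2}{r}\Bigr)\Delta
\]
is represented by an effective $\Q$-divisor supported on $\sfM$, $\sfCE$ and the boundary.
\end{lem}

\begin{proof}
We may delete subsets of codimension two from $\mathcal H$. So assume that each target has at most one node, and that the exponents are constant along each boundary divisor. Contracting the tails gives a map $\nu\colon\mathcal P\to\mathcal P'$ to a $\P^1$-bundle $\pi'\colon\mathcal P'\to\mathcal H$. Let $V'$ be the reflexive sheaf on $\mathcal P'$ which agrees with $V$ away from the tails. It is locally free outside codimension three, so we may assume that it is a bundle.

It is standard that $\Bog(V')$ is effective \cite{Mo,GK2}. Indeed, $V'$ is perfectly balanced on a general fibre, so after twisting by a line bundle it is $\cO(-1)^r$ there. Then $\pi'_*V'=0$, and $R^1\pi'_*V'$ is a torsion sheaf supported where the splitting type jumps. By Grothendieck--Riemann--Roch, the first Chern class of this torsion sheaf is $\Bog(V')$.

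We now compare $V$ and $\nu^*V'$ near a boundary divisor. Choose a fibre coordinate $z$ on $\mathcal P'$ in which the colliding branch points are $z=w_iu^m$. The $w_i$ are distinct and depend only on the coordinates along the boundary divisor. In the transverse direction, $\mathcal P$ is the blow-up of the $(z,u)$-plane with weights $(m,1)$. Thus a neighbourhood of $T$ is a disc bundle in the line bundle $\cO_T(-1/m)$, and there the branch divisor is a union of fibres. The cover of this neighbourhood is therefore pulled back from $T$, and so is $V$.

Let $\mathcal T\subset\mathcal P$ be the divisor swept out by the tails over this boundary divisor. We have shown that near each $T$,
\[
V=\bigoplus_i\cO(-m\sigma_i\mathcal T)\ \subset\ \bigoplus_i\cO=\nu^*V' .
\]
Filter $\nu^*V'/V$ by order of vanishing along $\mathcal T$. The graded pieces are bundles on $\mathcal T$. Their contributions to $c_1$ and $\pi_*\ch_2$ depend only on their ranks and their degrees on $T$, so we may compute as though the splitting were global. Since $\pi_*(m\mathcal T)^2=-\Delta$ and $\nu^*V'$ is trivial on $T$, the contribution of $\mathcal T$ to $\Bog(V)-\Bog(V')$ is
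\[
\Bigl(\frac{(\sum\sigma_i)^2}{2r}-\frac{\sum\sigma_i^2}2\Bigr)(-\Delta).
\]
Hence the class in the statement is $\Bog(V')$.
\end{proof}

\subsection{The local inequality.}
Let $S\to T$ be a union of connected components of the cover of a tail. From now on $n,j,\ell,h$ and $N,G,K$ denote the degree, the number of branch points, the ramification data at the node, and the bundles of $S\to T$. Define
\begin{equation}\label{e:y}
y(S)=\frac{(s-4)j}4-\frac{j^2}8-\frac s{12}(n-h)+\frac{11-n-s}2\,q(N)+\frac12\,q(K).
\end{equation}
By Lemma \ref{l:rep}, for $n\ge3$ the last two terms equal $\frac{12-n-s}2q(E)+\frac12q(F)$.

Let $S_\Delta$ be the whole cover of the tail belonging to $\Delta$. Apply Lemma \ref{l:contract} to the two Bogomolov expressions in \eqref{e:global}. By \eqref{e:L}, the terms $(\deg V|_T)^2/2r$ add up to $(1-8L_d)j^2/8$. Since $L_db=(s-4)/4$, we conclude that
\begin{equation}\label{e:eff}
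s\lambda-\sum y(S_\Delta)\,\Delta\quad\text{is effective, supported on $\sfM$, $\sfCE$ and the boundary.}
\end{equation}

For connected $S$, put $\epsilon(S)=0$ if $S$ is rational and $\ell=1$, and $\epsilon(S)=h$ otherwise. Extend $\epsilon$ additively. Stabilization removes each rational component which has just one node, and that node then contributes nothing to $\delta$. Therefore
\begin{equation}\label{e:delta}
\sum\epsilon(S_\Delta)\,\Delta-\delta\quad\text{is effective, supported on the boundary.}
\end{equation}
So Theorem \ref{t:key} follows from the next proposition.

\begin{prop}\label{p:local}
We have $y(S)\ge\epsilon(S)$.
\end{prop}

\begin{proof}
\emph{Additivity.} If $S=S_1\sqcup S_2$, then $N=N_1\oplus N_2$ and $K=K_1\oplus K_2\oplus(N_1\otimes N_2)$. Moreover
\[
q(N_1\otimes N_2)=n_2\,q(N_1)+n_1\,q(N_2)+\tfrac12j_1j_2 .
\]
In \eqref{e:y}, this cancels the cross terms of $-\frac n2q(N)$ and $-j^2/8$. So $y(S)=y(S_1)+y(S_2)$, and we may assume that $S$ is connected.

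\medskip
\emph{Positive genus.} Here $n\ge2$, and Riemann--Hurwitz gives $n+\ell\le j\le b/2$. For $n\ge3$, Cauchy--Schwarz gives
\[
q(E)\ge\frac{j^2}{4(n-1)},\qquad q(F)\ge\frac{(n-3)j^2}{2n}.
\]
Since $12-n-s\ge0$, it follows from \eqref{e:L} that
\[
y(S)\ge\varphi(j)-\frac s{12}(n-h),\qquad\text{where}\quad\varphi(j)=\frac{s-4}4\,j-L_nj^2 .
\]
For $n=2$ this is an equality, as $q(N)=j^2/4$ and $q(K)=0$.

We need two bounds on $L_n$, both consequences of \eqref{e:range}:
\[
L_n\le L_d,\qquad 8L_n\le\frac{s-6}n .
\]
The second is equivalent to $s\le12-n$. For the first, if $n<d$, then
\[
\frac{8(L_d-L_n)}{d-n}=\frac{11-s}{(n-1)(d-1)}-\frac6{nd}\ \ge\ \frac1{n-1}-\frac6{n(n+1)}\ \ge\ 0 .
\]
As $(s-4)/4=L_db$ and $L_d>0$, the first bound shows that $\varphi$ is increasing on $[0,b/2]$. Using the second bound, and then $s>6$, we find
\[
\varphi(j)\ge\varphi(n+\ell)\ge\frac{n+\ell}2+\frac{(s-6)(n^2-\ell^2)}{8n}
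\ge\frac{n+\ell}2+\frac{(s-6)(n-\ell)}{12}=\frac s{12}(n-\ell)+\ell .
\]
The last expression is at least $\frac s{12}(n-h)+h$, because $h\le\ell$ and $s<12$. Hence $y(S)\ge h=\epsilon(S)$.

\medskip
\emph{Genus zero.} Here $j=n+\ell-2$. For real $v$, write $V(-v)$ for the twist of a bundle $V$ by $\cO_T(-\lceil mv\rceil/m)$. Put
\[
\theta(V)=\sum_i\{\sigma_i\}(1-\{\sigma_i\}),\qquad I(V)=\int_1^2h^0(V(-v))\,dv ,
\]
where braces denote fractional parts. If all exponents of $V$ lie in $[0,2]$, then $I(V)=\sum\max(\sigma_i-1,0)$. Checking one exponent at a time gives
\begin{equation}\label{e:q}
q(V)=\deg V-\theta(V)+2I(V).
\end{equation}
The number $\theta(V)$ depends only on the representation of the stabilizer at the node, so it is additive in exact sequences. For $N$ and $G$ this is the permutation representation with cycles of lengths $m_i$. Thus
\[
\theta(N)=\theta(G)=\sum_i\frac{m_i^2-1}{6m_i}=\frac{n-h}6 .
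\]

The coarse space of $S$ is $\P^1$, and $\omega_\alpha$ is the ramification divisor, of degree $j$. By the projection formula, $H^0(N(-v))$ and $H^0(G(-v))$ are the spaces of sections of line bundles on $\P^1$ of degrees
\[
j-\sum_i\lceil m_iv\rceil\qquad\text{and}\qquad 2j-\sum_i\lceil m_iv\rceil .
\]
The first degree is negative for $v>1$. So the exponents of $N$ lie in $[0,1]$, and \eqref{e:q} gives
\begin{equation}\label{e:qN}
q(N)=\frac j2-\frac{n-h}6 .
\end{equation}
It also follows that the exponents of $\Sym^2N$, and of its subbundle $K$, lie in $[0,2]$.

For $v\le2$ the second degree is at least $2\ell-4$. It is less than $-1$ only when $\ell=1$ and $v>2-1/n$, and then it equals $-2$. This exception adds $1/n=h-\epsilon(S)$ to the integral of the Euler characteristic. Therefore
\[
I(G)=2j+1-\sum_i\frac{3m_i+1}2+h-\epsilon(S)=\frac{3j}2-(n-h)-\epsilon(S).
\]
The sequence $0\to K\to\Sym^2N\to G\to0$ gives $I(\Sym^2N)-I(K)\le I(G)$. Since $\deg G=3j/2$, formula \eqref{e:q} yields
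\[
q(\Sym^2N)-q(K)\le\frac{9j}2-\frac{13}6(n-h)-2\epsilon(S).
\]
Finally, $q(\Sym^2N)=(n+2)q(N)+j^2/4$. Substituting in \eqref{e:y}, we obtain
\[
y(S)\ge\epsilon(S)+\frac{13-s}2\Bigl(q(N)-\frac j2+\frac{n-h}6\Bigr).
\]
The term in parentheses vanishes by \eqref{e:qN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Adding \eqref{e:eff}, \eqref{e:delta} and $\sum(y(S_\Delta)-\epsilon(S_\Delta))\Delta$ proves Theorem \ref{t:key}.

Now take a family of stable curves over a complete curve, whose general member admits a simply branched degree $d$ map to $\P^1$ with $E$ and $F$ balanced. After a finite base change, which preserves the slope, it lifts to a curve in $\mathcal H$. This curve is not contained in the divisor of Theorem \ref{t:key}, so its slope is at most $s$. This applies to a general deformation of any sweeping family, either in $\Hb$ or in the $d$-gonal locus. Proposition \ref{p:pencil} shows that the bound is attained.
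\end{proof}

\section{Further directions.}

Wen \cite{W} has recently announced a proof that $\Pic\H\otimes\Q=0$ for all $d$ and $g$. Together with Theorem \ref{T1}, this makes the boundary divisors a basis of $\Pic\Hb\otimes\Q$ for $g\ge3$.

The identity \eqref{e:global} holds in every degree. For $d\ge6$, however, the coefficient $12-d-s$ of $\Bog(E)$ is negative, and our argument gives no bound.

\begin{question}
Is there a pair of representations of $S_d$, with generically perfectly balanced bundles $V_\rho$, for which Lemma \ref{l:contract} gives a sharp slope bound when $d\ge6$?
\end{question}

\end{document}
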